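\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
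\numberwithin{equation}{subsection}

\title{Growth of $\sD$-modules and uniformly bounded families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniformly bounded families of holonomic twisted $\sD$-modules were introduced by
M.~Kitagawa to bound the lengths of representations. We give a short proof of his
theorem that such families are stable under direct images, inverse images, external
tensor products, twisting and subquotients. The proof rests on one elementary
dimension count for the relation $[\partial,t]=1$, and it assumes neither Bernstein's
estimates for direct and inverse images nor the preservation of holonomicity under
general morphisms. We also shorten the deduction of his bound for the lengths of
$\cU(\lie g)^{G'}$-modules.
\end{abstract}

\section{Introduction}

In this paper, we give a short proof of the main theorem of M.~Kitagawa \cite{Ki} on
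uniformly bounded families of $\sD$-modules. The theorem is a uniform version of the
preservation of holonomicity. Through the Beilinson--Bernstein correspondence, it leads
to bounds for the lengths of cohomologically induced modules and of higher theta lifts.

We first recall the definitions from \cite[Section 4]{Ki}. Let
$\sA=(\sA_\lambda)_{\lambda\in\Lambda}$ be a family of algebras of twisted differential
operators on a smooth variety $X$. A \emph{trivialization} $T=(U,\varphi,\Phi)$ consists
of a surjective \'etale morphism $\varphi\colon U\to X$ and isomorphisms
$\Phi_\lambda\colon\varphi^\#\sA_\lambda\to\sD_U$. On $U\times_XU'$, two trivializations
$T$ and $T'$ differ by automorphisms
\[
 A_{\omega_\lambda}\colon\ \xi\mapsto\xi-\omega_\lambda(\xi)
 \qquad(\xi\text{ a vector field}),
\]
where the \emph{transition forms} $\omega_\lambda$ are closed $1$-forms. We write
$T\sim T'$ if these forms span a finite-dimensional space. Since transition forms add up
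on triple fiber products, this is an equivalence relation on the trivializations with
$T\sim T$. An equivalence class $\cB$ is called a \emph{bornology}. Refining the
covering $U$ does not change the class.

For a family $\cM=(\cM_\lambda)$ of $\sA_\lambda$-modules, let $\cM_T$ be the family
$(\varphi^*\cM_\lambda)$, viewed as a family of $\sD_U$-modules through $\Phi$. A family
of holonomic modules is \emph{uniformly bounded} with respect to $\cB$ if the Bernstein
multiplicity $m(\iota_+\cM_{T,\lambda})$ is bounded in $\lambda$, for some $T\in\cB$ with
$U$ affine and some closed embedding $\iota\colon U\to\CC^n$. We will see in
Proposition~\ref{prop:compare} that these choices do not matter. We denote by
$D^b_{ub}(\sA,\cB)$ the category of families of complexes whose cohomologies are
uniformly bounded and vanish outside a finite range of degrees independent of $\lambda$.

Trivializations can be pulled back by a morphism $f$ and multiplied externally. If $\cL$
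is an invertible sheaf, then $T$ and an isomorphism $\varphi^*\cL\simeq\cO_U$ (which
exists after a refinement) give a trivialization $T^{\cL}$ of
$\sA^{\cL}=(\cL\otimes_{\cO}\sA_\lambda\otimes_{\cO}\cL^{-1})$. Under these three
operations the transition forms are pulled back, added, and shifted by a fixed form,
respectively. Thus we obtain bornologies $f^\#\cB$, $\cB\boxtimes\cB'$ and $\cB^{\cL}$.

\begin{theorem}[{\cite[Theorem 1.1]{Ki}}]\label{thm:main}
Let $\cB$ be a bornology of $\sA$.
\begin{enumerate}[(i)]
\item Uniformly bounded families are closed under subquotients and extensions, and each
of them has bounded lengths.
\item For any morphism $f\colon Y\to X$ of smooth varieties, we have functors
\begin{align*}
 Lf^*&\colon D^b_{ub}(\sA,\cB)\to D^b_{ub}(f^\#\sA,f^\#\cB),\\
 Df_+&\colon D^b_{ub}(f^\#\sA,f^\#\cB)\to D^b_{ub}(\sA,\cB).
\end{align*}
\item If $\cB'$ is a bornology of a family $\sA'=(\sA'_\lambda)_{\lambda\in\Lambda}$ on
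another smooth variety, then $\boxtimes$ sends
$D^b_{ub}(\sA,\cB)\times D^b_{ub}(\sA',\cB')$ to
$D^b_{ub}(\sA\boxtimes\sA',\cB\boxtimes\cB')$.
\item For an invertible sheaf $\cL$, the functor $\cL\otimes_{\cO}(\cdot)$ sends
$D^b_{ub}(\sA,\cB)$ to $D^b_{ub}(\sA^{\cL},\cB^{\cL})$.
\end{enumerate}
\end{theorem}

The proof in \cite{Ki} takes as its input a derived version of Bernstein's estimates
\cite[Theorem 3.2]{Be} for direct and inverse images between affine spaces. These are
transported to affine varieties by the base change theorem, and then to \'etale
coverings. A change of trivialization needs a further argument. The multiplicities of
the twists of $\cO_U$ are bounded by generic freeness and noetherian induction, as in
Aizenbud--Gourevitch--Minchenko \cite{AGM}, and general modules are reached through
derived tensor products.

We work instead with the growth of a module under an \emph{arbitrary} finite-dimensional
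space of differential operators, and require no compatibility with any filtration. A
change of trivialization or of coordinates then only enlarges this space, and there is
nothing to estimate. The one estimate that remains is Lemma~\ref{lem:key}: if
$[\partial,t]=1$, then the kernel and the cokernel of $t$ grow by one degree less than
the module. Since this lemma allows any algebra of coefficients, it serves twice. It
shows that growth can be tested on the Weyl algebra of a system of \'etale coordinates,
and it bounds the Koszul homologies that compute both $Lf^*$ and $Df_+$. The agreement
with the definition by closed embeddings is then a corollary. We do not recover the
explicit constants of \cite{Be}, which play no role in Theorem~\ref{thm:main}.

Several ingredients are classical. The growth criterion for holonomicity and the
reduction to kernels and cokernels are due to Bernstein \cite{Be} (see also
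\cite[Chapter 1]{Bj} and \cite[3.2]{HTT}), and Lemma~\ref{lem:key} is a variant of the
one-variable step of that theory. Comparing finite-dimensional subspaces of an algebra is
the standard device of Gelfand--Kirillov dimension \cite[Chapters 8 and 15]{MR}. For its
use in the theory of holonomic modules, see Bavula \cite{Ba}, where the Weyl algebra of
\'etale coordinates also appears, Lyubeznik \cite{Ly}, and \cite[Section 2]{AHJ}. For a
single endomorphism of the algebra of differential operators on an affine space, the
observation in Lemma~\ref{lem:formal}~(iii) can be found in Zhang \cite{Zh}. The final
\v{C}ech argument is the usual one, and is also used in \cite{Ki}.

As an application, we give a short deduction of the following result. Let $G$ be a
complex reductive group and $G'$ a reductive subgroup. Let $(\lie g',K')$ be a subpair
of a pair $(\lie g,K)$ such that $K'$ is reductive and
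$\Ad_{\lie g}(K')\subset\Ad_{\lie g}(G')$. Uniformly bounded families of
$\lie g$-modules are recalled in Subsection~\ref{sub:absolute}.

\begin{theorem}[{\cite[Theorem 1.4]{Ki}}]\label{thm:rep}
Let $(V_i)_{i\in I}$ and $(V'_i)_{i\in I}$ be uniformly bounded families of
$(\lie g,K)$-modules and $(\lie g',K')$-modules. Then the lengths of the
$\cU(\lie g)^{G'}$-modules $H_j(\lie g',K';V_i\otimes V'_i)$ are bounded independently
of $i$ and $j$.
\end{theorem}

Kitagawa derives this from Bien's localization \cite{Bi} of the Zuckerman derived
functors. We follow his idea only for trivial $K'$, where the localization is an ordinary
de Rham complex, and obtain the general case from the Hochschild--Serre spectral
sequence. The other applications in \cite{Ki} are not treated here.

Section 2 contains the dimension count. In Section 3 we apply it to varieties with
\'etale coordinates, and in Section 4 we complete the proof of Theorem~\ref{thm:main}.
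Section 5, which is not needed for that proof, is devoted to Theorem~\ref{thm:rep}.

\subsection*{Notation and convention}

Varieties are smooth and quasi-projective over $\CC$. We put $\cD(X)=\Gamma(X,\sD_X)$,
and $\cD_n=\cD(\CC^n)$ is the Weyl algebra, with generators $x_i,\partial_i$. On an
affine variety, a quasi-coherent module is identified with its space of sections. We
write $L_jf^*=H^{-j}\circ Lf^*$ and $D^jf_+=H^j\circ Df_+$. For commuting endomorphisms
$t=(t_1,\dots,t_r)$ of $M$, the Koszul homology is denoted by $H_j(t;M)$. Operations on
families are performed termwise, and a single module is regarded as a constant family.

\section{Preliminary}

This section deals with the growth of a family of modules over an abstract
$\CC$-algebra.

\subsection{Growth of a family}

A \emph{frame} of an algebra $A$ is a finite-dimensional subspace containing $1$.

\begin{definition}
We denote by $\cG_n(A)$ the class of families $M=(M_\lambda)$ of $A$-modules with the
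following property. For every frame $V$ of $A$, there is a constant $C_V$ such that
\[
 \limsup_{k\to\infty}\,k^{-n}\dim(V^kW)\le C_V
\]
for all $\lambda$ and all finite-dimensional subspaces $W\subset M_\lambda$.
\end{definition}

\begin{lemma}\label{lem:formal}
Let $M\in\cG_n(A)$.
\begin{enumerate}[(i)]
\item $\cG_n(A)$ is closed under subquotients and finite direct sums.
\item If $M'\in\cG_{r}(A')$, then $M\boxtimes M'\in\cG_{n+r}(A\otimes A')$.
\item Let $\theta_\lambda\colon A'\to A$ be homomorphisms such that
$\{\theta_\lambda(a)\}_\lambda$ spans a finite-dimensional space for each $a$ in a
generating set of $A'$. Then the restrictions of $M_\lambda$ along $\theta_\lambda$ form
a family in $\cG_n(A')$. In particular, this holds if $\theta_\lambda$ does not depend
on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional subspace of a quotient can be lifted. A finite-dimensional subspace
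of a direct sum or tensor product lies in a direct sum or tensor product of such
subspaces. This gives (i) and (ii). For (iii), if $V$ is a frame of $A'$, then
$\sum_\lambda\theta_\lambda(V)$ is a frame of $A$.
\end{proof}

About the multiplicity, we need only the facts underlying its definition. See \cite{Be},
\cite[Chapter 1]{Bj} or \cite[3.2.2]{HTT}.

\begin{fact}\label{fact:mult}
Let $F\subset\cD_n$ be the span of $1$ and all $x_i,\partial_i$. Let $M\ne0$ be a
$\cD_n$-module generated by a finite-dimensional subspace $W$. Then $\dim(F^kW)$ is
asymptotic to $m(M)k^d/d!$, where $d\ge n$ and $m(M)\ge1$ are integers independent of
$W$. The module $M$ is holonomic if and only if $d=n$. Holonomic modules are closed
under subquotients and extensions, and $m$ is additive on them (with $m(0)=0$). In
particular, their lengths are at most their multiplicities.
\end{fact}

\begin{lemma}\label{lem:weyl}
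A family $M$ belongs to $\cG_n(\cD_n)$ if and only if all $M_\lambda$ are holonomic and
$m(M_\lambda)$ is bounded. Hence $\cG_n(\cD_n)$ is closed under extensions.
\end{lemma}

\begin{proof}
Any frame $V$ lies in some $F^c$, so for the `if' part we can take
$C_V=c^n\sup_\lambda m(M_\lambda)$. Conversely, if $M\in\cG_n(\cD_n)$, then every
finitely generated submodule of $M_\lambda$ is holonomic of multiplicity at most
$n!\,C_F$. By additivity, one of maximal multiplicity is equal to $M_\lambda$.
\end{proof}

\subsection{Kernel and cokernel}

We write $t,\partial$ for the generators of $\cD_1$, so that $[\partial,t]=1$.

\begin{lemma}\label{lem:key}
Let $A$ be any algebra and $M\in\cG_{n+1}(A\otimes\cD_1)$. Then $\Ker(t|_M)$ and $M/tM$
belong to $\cG_n(A)$.
\end{lemma}

\begin{proof}
Let $V$ be a frame of $A$ and $W\subset M_\lambda$ a finite-dimensional subspace. Put
$V'=V+\CC t+\CC\partial$.

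For the kernel, suppose $tW=0$ and put $S=V^kW$. For $u\in S$, we have
\[
 t^j\partial^ju=(-1)^jj!\,u,\qquad t^j\partial^iu=0\quad(i<j).
\]
Hence a relation $\sum_i\partial^iu_i=0$ with $u_i\in S$ can have no last non-zero
$u_j$, and $\sum_{i<k}\partial^iS$ has dimension $k\dim S$.

For the cokernel, let $S$ be a complement of $V^kW\cap tM_\lambda$ in $V^kW$, so that
$S$ is isomorphic to the image of $V^kW$ in $M_\lambda/tM_\lambda$. Modulo $tM_\lambda$,
we have
\[
 \partial^jt^ju\equiv j!\,u,\qquad \partial^jt^iu\equiv0\quad(i>j).
\]
Hence a relation $\sum_it^iu_i=0$ with $u_i\in S$ can have no first non-zero $u_j$, and
$\sum_{i<k}t^iS$ has dimension $k\dim S$.

In both cases $k\dim S\le\dim((V')^{2k}W)$. Thus we can take $C_V=2^{n+1}C_{V'}$.
\end{proof}

\begin{corollary}\label{cor:koszul}
Let $M\in\cG_{n+r}(\cD_n\otimes\cD_r)$, and let $t=(t_1,\dots,t_r)$ be either the
coordinates or the partial derivatives in $\cD_r$. Then $H_j(t;M)\in\cG_n(\cD_n)$ for
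all $j$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:key} applies to both choices, since $(t,\partial)\mapsto(\partial,-t)$ is
an automorphism of $\cD_1$. By induction on $r$, the families
$H'_j=H_j(t_1,\dots,t_{r-1};M)$ lie in $\cG_{n+1}(\cD_n\otimes\cD_1)$. Apply
Lemmas~\ref{lem:key} and~\ref{lem:weyl} to the exact sequence
\[
 0\to H'_j/t_rH'_j\to H_j(t;M)\to\Ker(t_r|_{H'_{j-1}})\to0.\qedhere
\]
\end{proof}

\section{$\sD$-modules on charts and their operations}

In this section, we express inverse and direct images by Koszul complexes and bound
their growth.

\subsection{Koszul complexes}

We use the following basic properties of the two functors on quasi-coherent modules. See
\cite[1.3, 1.5--1.7 and 3.2]{HTT}, and \cite[Section 1]{KT} for the twisted setting.

\begin{fact}\label{fact:functor}
\begin{enumerate}[(i)]
\item $Lf^*$ and $Df_+$ are compatible with composition and with \'etale localization on
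the target of $f$. If $f$ is \'etale and affine, they are the exact functors $f^*$ and
$f_*$.
\item For a closed embedding $\iota$ of codimension $c$, the direct image is an exact
functor $\iota_+$ with $L_c\iota^*\iota_+\cM\simeq\cM$, and $\cM$ is holonomic if and
only if $\iota_+\cM$ is. For the zero section $Y\to Y\times\CC^n$, we have
$\iota_+\cM=\cM\boxtimes\delta$, where $\delta=\cD_n/\sum_i\cD_nx_i$.
\item For a projection $p\colon Z\times X\to X$, the functor $Dp_+$ is $Rp_*$ of the
de Rham complex along $Z$, shifted by $\dim Z$.
\end{enumerate}
\end{fact}

A \emph{chart} is an affine variety $Y$ with an \'etale morphism $y\colon Y\to\CC^r$.
The functions $y_i$ and the dual vector fields $\partial_{y_i}$ define a homomorphism
$\cD_r\to\cD(Y)$, and $y_*$ is the restriction along it. We put $\cG(Y)=\cG_r(\cD(Y))$.

Let $g=(g_1,\dots,g_n)\colon Y\to\CC^n$ be a morphism from such a chart. The shear
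$(z,v)\mapsto(z,v-g(z))$ of $Y\times\CC^n$ induces the automorphism $\sigma_g$ of
$\cD(Y)\otimes\cD_n$ which fixes $\cO(Y)$ and all $\partial_i$, and satisfies
\[
 \sigma_g(x_i)=x_i-g_i,\qquad \sigma_g(\xi)=\xi+\sum_i\xi(g_i)\partial_i
\]
for vector fields $\xi$ on $Y$. We write $P^g$ for the restriction of a module $P$ along
$\sigma_g$.

\begin{lemma}\label{lem:formula}
Let $M\in\cG_n(\cD_n)$ and $N\in\cG(Y)$. Then $P=(\cO(Y)\boxtimes M)^g$ and
$Q=(N\boxtimes\delta)^{-g}$ belong to $\cG_{r+n}(\cD(Y)\otimes\cD_n)$, and
\[
 L_jg^*M\simeq H_j(x_1,\dots,x_n;P),\qquad
 D^{-j}g_+N\simeq H_j(\partial_{y_1},\dots,\partial_{y_r};Q)
\]
as $\cD(Y)$-modules and $\cD_n$-modules, respectively.
\end{lemma}

\begin{proof}
Let $E$ be a frame generating the algebra $\cO(Y)$. Then $\dim E^k\le Ck^r$ for some $C$
and all $k\ge1$. By the Leibniz rule, for each frame $V$ of $\cD(Y)$ there is $c\ge1$
such that $V\cdot E^k\subset E^{k+c}$ for all $k$. Hence
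$\dim(V^k\cdot E^l)\le C(ck+l)^r$, and $\cO(Y)\in\cG(Y)$. We also have
$\delta=\CC[\partial_1,\dots,\partial_n]\in\cG_n(\cD_n)$. The first assertion now follows
from Lemma~\ref{lem:formal}~(ii) and~(iii).

The elements $x_i-g_i$ form a regular sequence on the free $\cO(Y)[x]$-module
$\cO(Y)\otimes\cD_n$. Their Koszul complex is therefore a resolution of the transfer
bimodule $\cO(Y)\otimes_{\CC[x]}\cD_n$ by free right $\cD_n$-modules. The algebra
$\cD(Y)$ acts on this complex through $\sigma_g$, and induces the usual chain rule action
on the transfer bimodule. Tensoring with $M$ gives the first isomorphism.

For the second, factor $g$ into the zero section $Y\to Y\times\CC^n$, the shear
$(z,v)\mapsto(z,v+g(z))$ and the projection to $\CC^n$. The first two send $N$ to $Q$,
and the de Rham complex along $Y$ is the Koszul complex of the $\partial_{y_i}$.
\end{proof}

\subsection{Growth and functors}

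Let $x\colon X\to\CC^n$ and $y\colon Y\to\CC^r$ be charts. For a $\cD(X)$-module $M$, the
multiplication map
\[
 \mu\colon x^*x_*M=\cO(X)\otimes_{\CC[x]}M\to M
\]
is surjective. It is $\cD(X)$-linear, because $\partial_i$ acts on the left-hand side by
$\partial_i\otimes1+1\otimes\partial_i$.

\begin{proposition}\label{prop:test}
A family $M$ of $\cD(X)$-modules belongs to $\cG(X)$ if and only if
$x_*M\in\cG_n(\cD_n)$. In particular, $\cG(X)$ is closed under extensions, and each
family in it has bounded lengths.
\end{proposition}

\begin{proof}
The `only if' part is Lemma~\ref{lem:formal}~(iii). Suppose $x_*M\in\cG_n(\cD_n)$. By
Lemma~\ref{lem:formula} for $g=x$, we have $x^*x_*M\simeq P/\sum_ix_iP$ with
$P\in\cG_{2n}(\cD(X)\otimes\cD_n)$. Applying Lemma~\ref{lem:key} $n$ times, we see that
this family is in $\cG(X)$, and hence so is its quotient $M$. The last assertion follows
from Lemma~\ref{lem:weyl} and Fact~\ref{fact:mult}.
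\end{proof}

\begin{proposition}\label{prop:chart}
Let $f\colon Y\to X$ be any morphism, $M\in\cG(X)$ and $N\in\cG(Y)$. Then
$D^jf_+N\in\cG(X)$ and $L_jf^*M\in\cG(Y)$ for all $j$. Both vanish for $|j|>n+r$.
\end{proposition}

\begin{proof}
Put $g=x\circ f$. Restrict the families $Q$ and $P$ of Lemma~\ref{lem:formula}, formed
from $N$ and $x_*M$, to $\cD_r\otimes\cD_n$. Corollary~\ref{cor:koszul} gives
\[
 x_*D^jf_+N=D^jg_+N\in\cG_n(\cD_n),\qquad y_*L_jg^*(x_*M)\in\cG_r(\cD_r),
\]
and these Koszul homologies vanish for $|j|>n+r$. By Proposition~\ref{prop:test}, we
obtain $D^jf_+N\in\cG(X)$ and $L_jf^*(x^*x_*M)=L_jg^*(x_*M)\in\cG(Y)$.

It remains to see that $M$ is a direct summand of $x^*x_*M$. Since $x$ is \'etale, the
diagonal is open and closed in $X\times_{\CC^n}X$. Let
$e\in\cO(X)\otimes_{\CC[x]}\cO(X)$ be its characteristic function. Derivations kill
idempotents, so $e$ acts on $x^*x_*M$ as a $\cD(X)$-linear projection. Its image is
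mapped isomorphically onto $M$ by $\mu$.
\end{proof}

\section{Uniformly bounded family}

We now pass from charts to general varieties, and then to twisted algebras.

\subsection{Controlled family}

\begin{definition}
A family $\cM$ of quasi-coherent $\sD_X$-modules on a variety $X$ is \emph{controlled}
if $\Gamma(\cM|_U)\in\cG(U)$ for every \'etale morphism $U\to X$ from a chart.
\end{definition}

\begin{lemma}\label{lem:local}
It is enough to check this condition on one finite \'etale covering $(U_a\to X)_a$ by
charts. Consequently, for a surjective \'etale morphism $\varphi$, the family $\cM$ is
controlled if and only if $\varphi^*\cM$ is.
\end{lemma}

\begin{proof}
Let $U\to X$ be an \'etale morphism from a chart. Each $U'_a=U\times_XU_a$ is a chart,
and $\Gamma(\cM|_{U'_a})\in\cG(U'_a)$ by Proposition~\ref{prop:chart} for $U'_a\to U_a$.
By faithful flatness, $\Gamma(\cM|_U)$ is a $\cD(U)$-submodule of
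$\bigoplus_a\Gamma(\cM|_{U'_a})$, so Lemma~\ref{lem:formal}~(i) and~(iii) apply. For the
second assertion, cover the source of $\varphi$ by charts.
\end{proof}

\begin{proposition}\label{prop:controlled}
\begin{enumerate}[(i)]
\item Controlled families have bounded lengths. They are closed under subquotients,
extensions and external tensor products, and under twisting by $(A_{\omega_\lambda})$
whenever the $\omega_\lambda$ span a finite-dimensional space.
\item For any morphism $f\colon Y\to X$, the functors $L_jf^*$ and $D^jf_+$ send
controlled families to controlled families, and to zero when $|j|$ exceeds a bound
depending only on $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, (i) reduces to finitely many charts, where it follows from
Lemma~\ref{lem:formal} and Proposition~\ref{prop:test}. In particular, the twisting is
the case $\theta_\lambda=A_{\omega_\lambda}$ of Lemma~\ref{lem:formal}~(iii).

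For (ii), we may likewise assume that $X$ is a chart. Cover $Y$ by finitely many open
charts $Y_a$. Proposition~\ref{prop:chart} for $f|_{Y_a}$ proves the assertion on
$L_jf^*$. The intersections $Y_J=\bigcap_{a\in J}Y_a$ are also charts, and we have the
\v{C}ech spectral sequence
\[
 E_1^{p,q}=\bigoplus_{|J|=p+1}D^q(f|_{Y_J})_+(\cN|_{Y_J})
 \ \Longrightarrow\ D^{p+q}f_+\cN.
\]
If $\cN$ is controlled, then by Proposition~\ref{prop:chart} the $E_1^{p,q}$ are
controlled and vanish outside a fixed finite range. We conclude by (i).
\end{proof}

\subsection{Multiplicity and bornology}

Let $\sA$ and $\cB$ be as in the introduction.

\begin{proposition}\label{prop:compare}
Let $\cM$ be a family of quasi-coherent $\sA_\lambda$-modules and $T\in\cB$. Take any
$S=(U,\varphi,\Phi)\in\cB$ with $U$ affine and any closed embedding
$\iota\colon U\to\CC^n$. Then $\cM_T$ is controlled if and only if all $\cM_\lambda$ are
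holonomic and $m(\iota_+\cM_{S,\lambda})$ is bounded. In particular, uniform boundedness
does not depend on $S$ or $\iota$.
\end{proposition}

\begin{proof}
On the fiber product of the two coverings, $\cM_T$ and $\cM_S$ differ by a twisting as in
Proposition~\ref{prop:controlled}~(i). By Lemma~\ref{lem:local}, $\cM_T$ is thus
controlled if and only if $\cM_S$ is. By Proposition~\ref{prop:controlled}~(ii), this
holds if and only if $\iota_+\cM_S$ is controlled, since
$\cM_S\simeq L_c\iota^*\iota_+\cM_S$ on each component of $U$ of codimension $c$. By
Lemmas~\ref{lem:local} and~\ref{lem:weyl}, the last condition means that the
$\iota_+\cM_{S,\lambda}$ are holonomic with bounded multiplicities. Finally,
$\iota_+\cM_{S,\lambda}$ is holonomic exactly when $\cM_\lambda$ is, by
Fact~\ref{fact:functor}~(ii) and because holonomicity is \'etale local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
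Fix $T=(U,\varphi,\Phi)\in\cB$, with $\varphi^*\cL$ trivial in case (iv), and
$T'\in\cB'$. By Proposition~\ref{prop:compare}, a family $\cM$ is uniformly bounded if
and only if $\cM_T$ is controlled. The functor $\cM\mapsto\cM_T$ is exact and faithful,
so (i) follows from Proposition~\ref{prop:controlled}~(i).

By (i) and the truncation triangles, it suffices to prove (ii)--(iv) for families of
modules. Let $\tilde f\colon U\times_XY\to U$ be the projection. By
Fact~\ref{fact:functor}~(i) and the definitions of the trivializations, we have
\begin{align*}
 (L_jf^*\cM)_{f^\#T}&\simeq L_j\tilde f^*(\cM_T), &
 (D^jf_+\cN)_T&\simeq D^j\tilde f_+(\cN_{f^\#T}),\\
 (\cM\boxtimes\cM')_{T\boxtimes T'}&\simeq\cM_T\boxtimes\cM'_{T'}, &
 (\cL\otimes_{\cO}\cM)_{T^{\cL}}&\simeq\cM_T.
\end{align*}
By Proposition~\ref{prop:controlled}, all four families are controlled, and the first
two vanish for $|j|$ beyond a bound independent of $\lambda$.
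\end{proof}

\section{Application to representation theory}

In this section, we deduce Theorem~\ref{thm:rep} from Theorem~\ref{thm:main}.

\subsection{Lie algebra cohomology}\label{sub:absolute}

Let $G$ be a connected reductive group, $X=G/B$ its flag variety and $\lie t$ a Cartan
subalgebra. Let $\sD_\lambda$ ($\lambda\in\lie t^*$) be the $G$-equivariant algebras of
twisted differential operators on $X$, parametrized with the usual $\rho$-shift. Local
sections of $G\to X$ give a trivialization $T$ of this family, in which each
$Z\in\lie g$ becomes a first order operator depending affinely on $\lambda$. The class
$\cB$ of $T$ is the bornology used in \cite[Section 7]{Ki}.

A family of $\lie g$-modules is \emph{uniformly bounded} if its lengths are bounded and
all its composition factors occur among the modules $\Gamma(\cM_i)$, for one uniformly
bounded family $(\cM_i)$ of $\sD_{\lambda_i}$-modules with anti-dominant $\lambda_i$. For
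$(\lie g,K)$-modules, the term refers to the underlying $\lie g$-modules.

\begin{fact}[\cite{BB}]\label{fact:BB}
If $\lambda$ is anti-dominant, then $\Gamma$ is exact on quasi-coherent
$\sD_\lambda$-modules, and sends an irreducible module to an irreducible $\lie g$-module
or to zero.
\end{fact}

We also need the following standard observation.

\begin{lemma}\label{lem:invariant}
Let a reductive group $H$ act rationally and compatibly on an algebra $A$ and an
$A$-module $N$. Then $\Len_{A^H}(N^H)\le\Len_A(N)$. If $H$ is finite, then
$\Len_{A^H}(L)\le|H|\Len_A(L)$ for every $A$-module $L$.
\end{lemma}

\begin{proof}
For an $A^H$-submodule $S\subset N^H$, averaging over $H$ gives $(AS)^H=S$. Hence
$S\mapsto AS$ preserves strict inclusions. For the second assertion, take for $N$ the
space of maps $u\colon H\to L$, with the left translation and the action
$(au)(h)=h^{-1}(a)u(h)$.
\end{proof}

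\begin{proposition}\label{prop:absolute}
Let $H\subset G$ be a connected reductive subgroup and $(M_i)$ a uniformly bounded family
of $\lie g$-modules. Then the $\cU(\lie g)^H$-modules $H^j(\lie h;M_i)$ have bounded
lengths.
\end{proposition}

\begin{proof}
By the long exact sequences, we may assume $M_i=\Gamma(\cM_i)$ with $\cM=(\cM_i)$ as in
the definition above. Let $p\colon H\times X\to X$ be the projection and $s$ the
automorphism $(h,z)\mapsto(h,h^{-1}z)$ of $H\times X$. The equivariant structure
identifies $p^\#\sD_\lambda=\sD_H\boxtimes\sD_\lambda$ with $s^\#p^\#\sD_\lambda$ by
\begin{equation}\label{eq:shear}
 1\otimes Z\mapsto\Ad(h^{-1})Z,\qquad
 R(Y)\otimes1\mapsto R(Y)\otimes1+1\otimes Y.
\end{equation}
Here $Z\in\lie g$, we regard $\Ad(h^{-1})Z$ as an element of $\cO(H)\otimes\lie g$, and
$R(Y)$ is the left invariant vector field of $Y\in\lie h$. Thus the operators
$1\otimes Z$ and $R(Y)\otimes1$ depend affinely on $\lambda$ in both $p^\#T$ and
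$s^\#p^\#T$. Their symbols generate the tangent sheaf, so the transition forms also
depend affinely on $\lambda$. Hence $s^\#p^\#\cB=p^\#\cB$. By Theorem~\ref{thm:main},
the cohomologies of $Dp_+(s^*p^*\cM_i)$ have bounded lengths.

Since $H$ is affine and is parallelized by the $R(Y)$, this direct image is, up to a
shift, the Chevalley--Eilenberg complex $\Hom(\wedge^\bullet\lie h,p_*s^*p^*\cM_i)$. By
Fact~\ref{fact:BB}, the $\lie g$-modules
\[
 N_i^j=H^j(\lie h;\cO(H)\otimes M_i)
\]
have bounded lengths, where $\lie g$ and $\lie h$ act on $\cO(H)\otimes M_i$ by the two
right-hand sides in \eqref{eq:shear}. The left translation by $H$ on $\cO(H)$ commutes
with this $\lie h$-action and is compatible with the $\cU(\lie g)$-action. Taking
invariants is exact, so $(N_i^j)^H=H^j(\lie h;M_i)$. Lemma~\ref{lem:invariant} completes
the proof.
\end{proof}

\subsection{$\cU(\lie g)^{G'}$-modules}

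We return to the setting of Theorem~\ref{thm:rep}.

\begin{fact}\label{fact:HS}
Let $M$ be a $(\lie g',K')$-module, with $\lie g'$ and $K'$ reductive, and put
$d=\dim(\lie g'/\lie k')$. There are an isomorphism
$H_j(\lie g',\lie k';M)\simeq H^{d-j}(\lie g',\lie k';M)$ and a spectral sequence
\[
 E_2^{p,q}=H^p(\lie g',\lie k';M)\otimes H^q(\lie k';\CC)
 \ \Longrightarrow\ H^{p+q}(\lie g';M),
\]
both natural in $M$.
\end{fact}

The first is the Poincar\'e duality \cite[Corollary 3.6]{KV}. The second is due to
Hochschild--Serre \cite{HS}. Their argument, written for finite-dimensional $M$, only
needs $M$ to be a direct sum of finite-dimensional irreducible $\lie k'$-modules; see
also \cite[Appendix E]{Ku}.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $G_0$ and $G'_0$ be the identity components, and embed $H=G'_0$ diagonally in
$G_0\times G'_0$. Put $A=\cU(\lie g\oplus\lie g')$ and $M_i=V_i\boxtimes V'_i$. The
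family $(M_i)$ is uniformly bounded by Theorem~\ref{thm:main}~(i), (iii) and
Fact~\ref{fact:BB}. By Proposition~\ref{prop:absolute}, the $A^H$-modules
$H^j(\lie h;M_i)=H^j(\lie g';V_i\otimes V'_i)$ have bounded lengths.

By the Poincar\'e--Birkhoff--Witt theorem, $A^H=\cU(\lie g)^H\oplus(A\lie h)^H$. An
element of $(A\lie h)^H$ defines an endomorphism of the $\delta$-functor
$H^\bullet(\lie h;\cdot)$ on $A$-modules which is zero in degree $0$. This
$\delta$-functor is universal, because injective $A$-modules are injective over
$\cU(\lie h)$. Hence $(A\lie h)^H$ acts by zero in all degrees, and the lengths over
$\cU(\lie g)^H$ are bounded. By Lemma~\ref{lem:invariant} for the finite group
$G'/G'_0$, the lengths over $\cU(\lie g)^{G'}$ are bounded by some constant $C$.

Fix $i$, and let $l_p$ be the length of $H^p(\lie g',\lie k';M_i)$ over
$\cU(\lie g)^{G'}$. In Fact~\ref{fact:HS}, the term $E_\infty^{p,0}$ is obtained from
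$E_2^{p,0}$ by dividing successively by the images of the $E_r^{p-r,r-1}$. Therefore
\[
 l_p\le C+\sum_{r=2}^{p}l_{p-r}\dim H^{r-1}(\lie k';\CC).
\]
By induction, $l_0,\dots,l_d$ are bounded independently of $i$. Finally,
$H_j(\lie g',K';M_i)$ is the space of $K'/K'_0$-invariants in
$H_j(\lie g',\lie k';M_i)$. It is a $\cU(\lie g)^{G'}$-submodule since
$\Ad_{\lie g}(K')\subset\Ad_{\lie g}(G')$, so its length is at most $l_{d-j}$.
\end{proof}

\end{document}
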